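# Sharp Horizons for Risk Estimation Along the Trajectory of Proximal SGD in Robust Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

Tan and Bellec (2024) estimate the generalization error of proximal SGD iterates in high-dimensional robust regression by correcting the training residuals. Their guarantee requires Gaussian features and batches proportional to the sample size $n$, and its constant grows like $T^T$ with the number $T$ of iterations. We prove that the error of their estimate is of order $\sqrt{\tau/n}$ while the risk and the noise variance stay bounded. Under the usual step-size restriction, $\tau$ is at most proportional to the number of passes over the data, for every batch size. An example attains this rate, so the horizon $\tau=o(n)$ is sharp. With a strongly convex penalty the bound does not depend on $T$. We also give a covariance-free estimate with the same rate, valid for the Huber loss. Both estimates remain consistent over polynomial horizons when the features are a Lipschitz image of a Gaussian vector. Two further examples show that neither the step-size restriction nor all regularity of the design can be dropped.

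## 1 Introduction

We observe
$$y=Xb^*+\varepsilon ,$$
where $X\in\mathbb R^{n\times p}$ has i.i.d. centered rows $x_i$ with covariance $\Sigma$. The noise $\varepsilon$ is independent of $X$ and may have heavy tails. The dimension $p$ may be proportional to $n$. Given a robust loss $\rho$ with derivative $\psi$ and a penalty $g$, an iterative method applied to
$$\min_b\ \frac1n\sum_{i=1}^n\rho(y_i-x_i^\top b)+g(b)$$
returns iterates $b^1,\dots,b^T$. To choose among them one needs to estimate
$$r_t=\|\Sigma^{1/2}(b^t-b^*)\|^2+\sigma^2,\qquad \sigma^2:=\|\varepsilon\|^2/n .$$

For proximal stochastic gradient descent (SGD), Tan and Bellec [1] proposed
$$\hat r_t=\frac1n\Big\|y-Xb^t+\sum_{s<t}w_{t,s}S_s\,\psi(y-Xb^s)\Big\|^2 .\tag{1}$$
Here the diagonal matrix $S_s$ selects the $s$-th batch, and the weights $w_{t,s}$ are traces involving $\Sigma$. Their Theorem 3.6 gives $\hat r_t-r_t=O_P\big(C_T(1+\sigma)/\sqrt n\big)$ for Gaussian rows and batches of size at least $c_0n$. Their Theorem 3.7 treats weights that do not use $\Sigma$. It assumes $\rho''>0$, which excludes the Huber loss.

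The constant $C_T$ is of order $T^T$, so these bounds are informative up to $T\asymp\log n/\log\log n$. The dependence on $T$ and the extension to non-Gaussian features are left open in [1, Remark 3.9 and Section 5]. This paper addresses both.

1. **Sharp horizon.** For Gaussian rows we replace $C_T$ by $\sqrt\tau$ times the scale of the risk, where $\tau$ is an explicit effective horizon (Theorem 3.6). For SGD with stable steps and any batch size, this allows $o(n)$ passes over the data. No lower bound on the spectrum of $\Sigma$ is needed.
2. **Unknown covariance.** One held-out feature vector can replace $\Sigma$ at no cost in the rate (Theorem 3.7). No matrix is inverted, and $\rho''$ may vanish.
3. **Non-Gaussian features.** Both estimates are valid for Lipschitz images of Gaussian vectors, including designs with dependent coordinates (Theorem 3.9).
4. **Lower bounds.** The rate $\sqrt{\tau/n}$ is attained. With unstable steps, $\hat r_t$ can diverge after $\log n$ iterations. With Rademacher features it can fail after one (Theorem 4.1).

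### 1.1 Related literature

Risk estimates of this kind for iterates were introduced by Bellec and Tan [2] for the square loss. They build on Stein-type identities for minimizers [5, 6]. Tan and Bellec [3] recently treated primal–dual algorithms and non-smooth losses at a fixed horizon. They obtain the rate $n^{-1/4}$ for a covariance-free estimate, and a universality result for square-root ridge. Han and Xu [4] estimate the risk of gradient descent iterates in a broad class of models, for designs with independent sub-Gaussian entries and batches proportional to $n$. Their class of designs neither contains ours nor is contained in it. Exact and approximate leave-one-out methods are studied along trajectories in [9, 10], and for minimizers with non-smooth penalties in [7, 8].

A separate line of work describes the iterates by deterministic limits. Fan and Wang [11] do so for multi-pass SGD. Finite-sample bounds for general first-order methods appear in [12, 13], and [13] points out that state evolution at this generality should not be expected beyond a logarithmic horizon. Long horizons have been studied for particular message passing algorithms [14] and for large aspect ratios [15]. We know of no earlier guarantee for (1) at a polynomial horizon or with batches of bounded size.

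Several of our tools are known. Nonexpansiveness of gradient steps is the basis of the stability theory of SGD [16, 17]. Approximating corrected residuals by out-of-sample residuals through Gaussian integration by parts comes from [5]. Random trace probes go back to Hutchinson [18] and are used for computation in [1, 2]. Our Stein kernel is the standard one from Malliavin calculus [19], and Stein kernels were applied to unbiased risk estimation in [20]. The main new steps are the derivative bounds of Lemmas A.3 and A.4, and the averaging of Stein kernels over observations in Lemma A.6.

## 2 Problem setup

As in [1], we start from $b^1=0$ and iterate
$$b^{t+1}=\phi_t\Big(b^t+\sum_{i=1}^n\alpha_{t,i}\,\psi(y_i-x_i^\top b^t)\,x_i\Big),\qquad \alpha_{t,i}=\frac{\eta_t}{|I_t|}\mathbf 1\{i\in I_t\}.\tag{2}$$
Here $\eta_t\ge0$ is the step size, $I_t\subset[n]$ is a nonempty batch, and $\phi_t:\mathbb R^p\to\mathbb R^p$ is deterministic. We write $h^t=b^t-b^*$ and $u^t=y-Xb^t$.

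**Example 2.1 (batches).** Gradient descent (GD) has $I_t=[n]$. In SGD run by *epochs*, each epoch is a group of consecutive iterations whose batches partition $[n]$. The batches may be singletons.

**Example 2.2 (penalties).** Proximal methods take $\phi_t=\operatorname{prox}_{\eta_tg}$. This is the identity for $g=0$ and soft-thresholding for the Lasso. It is $1$-Lipschitz if $g$ is convex, and $(1+\mu\eta_t)^{-1}$-Lipschitz if $g$ is $\mu$-strongly convex.

The estimates differentiate non-smooth maps, so we fix a convention. A *Jacobian* of an $\ell$-Lipschitz map $\phi$ is a Borel matrix field $\phi'$ with $\|\phi'\|_{\rm op}\le\ell$ such that, for every Lipschitz curve $v$,
$$\tfrac{d}{da}\phi(v(a))=\phi'(v(a))\,\dot v(a)\quad\text{for almost every }a .$$
For $C^1$ maps this is the usual derivative. For coordinatewise maps, any Borel version of the diagonal derivative bounded by $\ell$ will do [22, Theorem 2.1.11]. For semialgebraic maps, any Borel selection of the Clarke Jacobian will do [21]. The Jacobians of a composition multiply.

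## 3 Main results

**Assumption 3.1.** The rows are $x_i=Q\,\Phi(\omega_i)$, where the $\omega_i$ are i.i.d. standard Gaussian vectors of any dimension. The map $\Phi$ is $1$-Lipschitz with values in $\mathbb R^p$, and $\mathbb E\Phi(\omega_i)=0$. The matrix $Q\in\mathbb R^{p\times p}$ satisfies $\|Q\|_{\rm op}^2\le\kappa$.

The *Gaussian design* is the case $\Phi=\mathrm{id}$, $Q=\Sigma^{1/2}$. Other examples are linear images of the uniform law on a cube, centered strongly log-concave laws [23], and centered random features with a Lipschitz activation and a weight matrix of bounded norm.

**Assumption 3.2.** The loss $\rho$ is convex and nonnegative. Its derivative $\psi$ is $1$-Lipschitz, $|\psi|\le\delta$, and $\psi'$ is chosen in $[0,1]$. Each $\phi_t$ is $\ell_t$-Lipschitz with $0<\ell_t\le1$, fixes $0$, and has a Jacobian $\phi_t'$.

**Assumption 3.3.** The noise and the batches are jointly independent of $(\omega_i)_{i\le n}$, and $\eta_t/|I_t|\le\bar\eta/n$.

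**Assumption 3.4.** We have $n\ge3$ and $p\le\gamma n$.

The hypotheses of [1, Theorem 3.6] imply these, with two exceptions. We ask that $\rho\ge0$, and we state the chain rule that [1] uses implicitly.

Unless stated otherwise, we condition on the noise and the batches. The notation $\|Z\|_k$ means the $L^k$ norm of the Euclidean or Frobenius norm of $Z$. The letter $C$ denotes constants depending only on $(k,\gamma,\kappa,\delta,\bar\eta)$ and on the parameter $\theta$ introduced below. They never depend on $T$.

### 3.1 Intuition for the rate

Take a Gaussian design with $\Sigma=I_p$, and let $M_{t,i}=\partial b^t/\partial x_i$. By Stein's formula, $u^t_i+\operatorname{Tr}M_{t,i}$ is an out-of-sample residual up to an error of size $\|M_{t,i}\|_F$.

With stable steps, each iteration multiplies $M_{t,i}$ by a contraction and adds a term whose main part is $\alpha_{t,i}\psi(u_i^t)I_p$. After $\tau$ passes the triangle inequality gives $\|M_{t,i}\|_F\lesssim\tau/\sqrt n$.

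It is better to expand the square. By convexity, the cross term satisfies
$$2\alpha_{t,i}\psi(u^t_i)\operatorname{Tr}M_{t,i}\le2\alpha_{t,i}\,\rho\big(u^t_i+\operatorname{Tr}M_{t,i}\big).$$
The loss on the right is evaluated at an approximate out-of-sample residual, so it is of order one. Hence $\|M_{t,i}\|_F^2$ grows linearly and is of order $\tau/n$. In this way the accuracy of the correction at earlier times yields its accuracy at later times.

### 3.2 The estimates and the effective horizon

Put $c_{t,i}=\alpha_{t,i}\psi(u_i^t)$ and $d_{t,i}=\alpha_{t,i}\psi'(u^t_i)$. For $s<t$ define
$$H_t=\sum_id_{t,i}x_ix_i^\top,\qquad \tilde D_t=\phi_t'\Big(b^t+\sum_ic_{t,i}x_i\Big),$$
$$J_{t,s}=\tilde D_{t-1}(I-H_{t-1})\cdots\tilde D_{s+1}(I-H_{s+1})\tilde D_s,\qquad A_{t,i}=\sum_{s<t}c_{s,i}J_{t,s}.$$
The weights of [1] are $w_{t,s}=\frac{\eta_s}{|I_s|}\operatorname{Tr}(\Sigma J_{t,s})$. So (1) reads
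$$\hat r_t=\frac1n\sum_{i=1}^n\big(u_i^t+\operatorname{Tr}(\Sigma A_{t,i})\big)^2 .$$

When $\Sigma$ is unknown, run (2) a second time with every $\alpha_{t,n}$ set to zero and the other weights unchanged. Mark the quantities of this run with a check, and set
$$\check r_t=\frac1n\sum_{i=1}^n\big(\check u_i^t+x_n^\top\check A_{t,i}\,x_n\big)^2 .$$
Its target is still $r_t$, the risk of the iterate trained on all the data. For a given $t$, one backward recursion in $s$ produces all the vectors $\check J_{t,s}^\top x_n$, using only matrix–vector products.

Fix $\theta>0$ and consider the observable event
$$\Omega_0=\Big\{\max_{t<T}\Big\|\sum_i\alpha_{t,i}x_ix_i^\top\Big\|_{\rm op}\le\theta\Big\}.$$
We call the steps *stable* if $\theta<2$, which is the classical condition for gradient descent. For Gaussian designs, $\mathbb P(\Omega_0^c)$ is exponentially small in $n$, for every $T$, once $\theta>\bar\eta\kappa(1+\sqrt\gamma)^2$. Under Assumption 3.1 the rows are sub-Gaussian, so the same holds with this threshold multiplied by an absolute constant.

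Let $\Lambda=1$ if $\theta<2$, and $\Lambda=(1+\theta)^2$ otherwise. The *effective horizon* is
$$\tau=1+n\max_{i\le n,\ t\le T}\sum_{s<t}\pi_{t,s}\,\alpha_{s,i},\qquad \pi_{t,s}=\prod_{j=s}^{t-1}q_j,\qquad q_j=\ell_j\Lambda .\tag{3}$$

Finally, let $R_0^2=1+\rho(\varepsilon_n)+\frac1n\sum_i\rho(\varepsilon_i)$. Take any $R\ge R_0$ not depending on $X$, and set
$$\Omega=\Omega_0\cap\Big\{\max_{t\le T}\|Q^\top h^t\|\le R\Big\},\qquad \check\Omega=\Omega\cap\Big\{\max_{t\le T}\|Q^\top\check h^t\|\le R\Big\}.$$
For Gaussian designs, $R^2$ is simply an upper bound on the out-of-sample error along the trajectory.

**Lemma 3.5** (Proved in Appendix B.4).

(a) *Let $\theta<2$. Then $\tau\le1+\sum_{t<T}\eta_t$ for GD, and $\tau\le1+\bar\eta K$ for $K$ epochs of SGD. If the batches are independent and uniform with prescribed sizes, then $\tau\le1+2\sum_{t<T}\eta_t+2\bar\eta\log n$ with probability at least $1-1/n$ over the batches.*

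(b) *Let $\theta<2$, $\eta_t=\eta$ and $\ell_t=(1+\mu\eta)^{-1}$. For GD, or SGD by epochs with batches of equal size, $\tau\le1+2\bar\eta+1/\mu$ for every $T$.*

(c) *For every $\theta$, $\tau\le1+\bar\eta T\Lambda^T$.*

(d) *If $\|Q^\top b^*\|\le\delta$ and $R^2=C\tau R_0^2$ with $C$ large enough, then $\mathbb P(\Omega_0\setminus\check\Omega)\le1/n$.*

### 3.3 Accuracy of the estimates

**Theorem 3.6** (Proved in Appendix B.2). *Let Assumptions 3.1–3.4 hold with a Gaussian design, and let $\tau\le n$. For all $k\ge2$ and $t\le T$,*
$$\big\|\mathbf 1_\Omega(\hat r_t-r_t)\big\|_k\le C\,R(R+\sigma)\sqrt{\tau/n}.$$

**Theorem 3.7** (Proved in Appendix B.2). *Under the same conditions,*
$$\big\|\mathbf 1_{\check\Omega}(\check r_t-r_t)\big\|_k\le C\,R(R+\sigma)\sqrt{\tau/n}.$$

**Corollary 3.8** (Proved in Appendix B.4). *In the same setting, suppose that $\operatorname{Var}(x_i^\top b^*)\le\delta^2$, $\max_i\mathbb E\rho(\varepsilon_i)=O(1)$ and $\mathbb P(\Omega_0)\to1$. Then, for any $t\le T$,*
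$$|\hat r_t-r_t|+|\check r_t-r_t|=O_P\big((\sqrt\tau+\sigma)\,\tau/\sqrt n\big).$$
*If moreover the largest out-of-sample error along the two runs is $O_P(1)$, then*
$$|\hat r_t-r_t|+|\check r_t-r_t|=O_P\big((1+\sigma)\sqrt{\tau/n}\big).$$
*Both bounds hold for the maximum over $t\le T$ after multiplication by $T^a$, for any fixed $a>0$.*

For noise of finite variance, Lemma 3.5 gives the following ranges of consistency.

| Setting | Consistent when |
|---|---|
| Stable steps, bounded risk, $K$ epochs | $K=o(n)$ |
| Stable steps, no assumption on the risk, $K$ epochs | $K=o(n^{1/3})$ |
| Strongly convex penalty as in Lemma 3.5(b) | any $T$, at rate $n^{-1/2}$ |
| Arbitrary bounded steps, as in [1] | $T\le c\log n$, for a small constant $c$ |

For bounded $\tau$ we recover the bound $(1+\sigma)/\sqrt n$ of [1], which vanishes for i.i.d. noise with a finite mean. The uniform statement applies to early stopping: a minimizer $\hat t$ of $\check r_t$ satisfies $r_{\hat t}\le\min_tr_t+2\max_t|\check r_t-r_t|$.

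We now drop the Gaussian assumption. Let $m=\min_t|I_t|$.

**Theorem 3.9** (Proved in Appendix B.3). *Let Assumptions 3.1–3.4 hold. Choose $N$ in any of the following ways.*

(i) *$N=n/m$, with no further condition.*

(ii) *$N=\sqrt T\log^2(eT)$, if $\theta<2$, all $\ell_t$ are set to $1$, and each $\phi'_t$ is symmetric with spectrum in $[0,1]$.*

(iii) *$N=\tau\log^2(eT)$, if the conditions of (ii) hold and each $\phi_t'$ is diagonal.*

*Suppose that $\beta_n:=\tau\sqrt{N\log(n)/n}\le1$. Then for all $k\ge2$ and $t\le T$,*
$$\big\|\mathbf 1_\Omega(\hat r_t-r_t)\big\|_k+\big\|\mathbf 1_{\check\Omega}(\check r_t-r_t)\big\|_k\le C\,R(R+\sigma)\,\beta_n .$$
*If $\tau=O(1)$, $\beta_n\to0$, $R=O_P(1)$, and the noise is i.i.d. from a fixed law with a finite mean, then $\mathbf 1_\Omega(\hat r_t-r_t)$ and $\mathbf 1_{\check\Omega}(\check r_t-r_t)$ tend to $0$ in probability.*

Case (i) extends the consistency theorem of [1] to these designs, losing a factor $\sqrt{\log n}$ in the rate. Case (ii) covers convex penalties. Case (iii) covers separable convex penalties. For example, for Huber–Lasso SGD with batches of size one and a bounded number of epochs, the rate is $n^{-1/2}$ up to logarithms.

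**Remark 3.10** (Proved in Appendix B.3). Let $\varphi:\mathbb R\to\mathbb R$ be $1$-Lipschitz. Replace the squares in $\hat r_t$ and $\check r_t$ by $\varphi$, and replace $r_t$ by $\frac1n\sum_i\mathbb E[\varphi(\varepsilon_i-x_{\rm new}^\top h^t)\mid X]$. The moment bounds of the three theorems then hold without the factor $R+\sigma$. For such test losses and Gaussian designs, the horizon $o(n)$ needs only a bounded out-of-sample error and a first moment of the noise.

## 4 Sharpness

**Theorem 4.1** (Proved in Appendix B.5). *Take $p=n$, $\Sigma=I_p$, $b^*=0$, full batches, bounded noise, and the Huber loss with threshold $1$.*

(a) *Let the design be Gaussian and $\eta_t=1/9$. For all large $n$ and all $2\le T\le n$, there is an example satisfying Assumptions 3.1–3.4 with $\theta=1$, $R=\sigma=2$, $\tau\asymp T$ and $\mathbb P(\Omega)\to1$, in which*
$$\mathbb P\Big(|\hat r_T-r_T|\ge\tfrac1{20}\sqrt{T/n}\Big)\ge\tfrac12 .$$

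(b) *Let the design be Gaussian and $\eta_t=7$. There is an example satisfying Assumptions 3.1–3.4 in which, for any $T\ge\log n$, $r_T\to1/4$ and $\hat r_T\to\infty$ in probability.*

(c) *Let $X$ have i.i.d. Rademacher entries and let $\eta_1=1/9$. There is an example with a separable convex penalty in which $\mathbb P(r_2-\hat r_2\ge1/6)\to1$.*

So over the class of iterations in [1], the horizon of $\hat r_t$ is of order $\log n$. Over the subclass with stable steps and bounded risk, it is of order $n$. Part (c) shows that Assumption 3.1 cannot be weakened to sub-Gaussianity without restricting the maps $\phi_t$.

## 5 Discussion

The accuracy of the corrected residuals depends on the total weight that the algorithm places on one observation. The number of iterations and the batch size enter Theorems 3.6 and 3.7 only through this weight.

Some questions remain. For non-Gaussian designs, Theorem 3.9 reaches about $\sqrt n$ full-batch iterations, and we have not determined whether the Gaussian rate $\sqrt{\tau/n}$ holds there. Theorem 4.1(a) is a lower bound for $\hat r_t$, not a minimax bound. Its maps are not proximal maps of convex functions, so particular penalties may allow longer horizons. Finally, our covariance-free results concern $\check r_t$, which needs a second run. They do not improve the bound for the specific matrix-inversion estimate of [1, Theorem 3.7].

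## References

[1] K. Tan, P. C. Bellec. Estimating generalization performance along the trajectory of proximal SGD in robust regression. *NeurIPS*, 2024. arXiv:2410.02629.

[2] P. C. Bellec, K. Tan. Uncertainty quantification for iterative algorithms in linear models with application to early stopping. arXiv:2404.17856.

[3] K. Tan, P. C. Bellec. Generalization error estimation for primal–dual algorithms in non-smooth regression. arXiv:2608.13870.

[4] Q. Han, X. Xu. Gradient descent inference in empirical risk minimization. arXiv:2412.09498.

[5] P. C. Bellec. Out-of-sample error estimation for M-estimators with convex penalty. *Information and Inference*, 2023.

[6] P. C. Bellec, C.-H. Zhang. Second-order Stein: SURE for SURE and other applications in high-dimensional inference. *Ann. Statist.*, 2021.

[7] P. C. Bellec. Simultaneous analysis of approximate leave-one-out cross-validation and mean-field inference II: General convex penalties. arXiv:2611.21877.

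[8] H. Lin et al. On the accuracy of approximate leave-one-out with blockwise nonsmooth regularization in high-dimensions. arXiv:2610.27502.

[9] P. Patil, Y. Wu, R. J. Tibshirani. Failures and successes of cross-validation for early-stopped gradient descent. *AISTATS*, 2024.

[10] Y. Luo, Z. Ren, R. F. Barber. Iterative approximate cross-validation. *ICML*, 2023.

[11] Z. Fan, L. Wang. High-dimensional learning dynamics of multi-pass stochastic gradient descent in multi-index models. arXiv:2601.21093.

[12] G. Reeves. Dimension-free bounds for generalized first-order methods via Gaussian coupling. arXiv:2508.10782.

[13] M. Celentano, C. Cheng, A. Pananjady, K. A. Verchand. State evolution beyond first-order methods I. arXiv:2507.19611.

[14] G. Li, Y. Wei. A non-asymptotic distributional theory of approximate message passing for sparse and robust regression. arXiv:2401.03923.

[15] Q. Han. Long-time dynamics and universality of nonconvex gradient descent. arXiv:2509.11426.

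[16] M. Hardt, B. Recht, Y. Singer. Train faster, generalize better: Stability of stochastic gradient descent. *ICML*, 2016.

[17] Y. Lei, Y. Ying. Fine-grained analysis of stability and generalization for stochastic gradient descent. *ICML*, 2020.

[18] M. F. Hutchinson. A stochastic estimator of the trace of the influence matrix for Laplacian smoothing splines. *Comm. Statist. Simulation Comput.*, 1989.

[19] I. Nourdin, G. Peccati. *Normal Approximations with Malliavin Calculus*. Cambridge, 2012.

[20] M. Fathi, L. Goldstein, G. Reinert, A. Saumard. Relaxing the Gaussian assumption in shrinkage and SURE in high dimension. *Ann. Statist.*, 2022.

[21] J. Bolte, E. Pauwels. Conservative set valued fields, automatic differentiation, stochastic gradient methods and deep learning. *Math. Program.*, 2021.

[22] W. P. Ziemer. *Weakly Differentiable Functions*. Springer, 1989.

[23] L. A. Caffarelli. Monotonicity properties of optimal transportation and the FKG and related inequalities. *Comm. Math. Phys.*, 2000.

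[24] G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206, 1986.

[25] D. Nualart. *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, 2006.

[26] J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.*, 2012.

## A Auxiliary results

### A.1 Gaussian calculus

Let $\omega=(\omega_1,\dots,\omega_n)$. We write $\nabla$ for the derivative in $\omega$ at fixed noise, $\nabla_i$ for the derivative in $\omega_i$, and $\mathbb E_i$ for integration over $\omega_i$. Put
$$z_i=\Phi(\omega_i),\qquad G_i=\nabla\Phi(\omega_i),\qquad \Sigma_0=\mathbb Ez_iz_i^\top .$$
Then $\|G_i\|_{\rm op}\le1$, $\Sigma_0\preceq I$ and $\Sigma=Q\Sigma_0Q^\top$.

We use three published inequalities. In the first two, $2\le k<\infty$, the functions belong to the Gaussian Sobolev space $W^{1,k}$, and $C_k$ does not depend on any dimension.

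- **Poincaré** [24]. For vector-valued $F$, $\|F-\mathbb EF\|_k\le C_k\|\nabla F\|_k$.
- **Meyer** [25, Section 1.5]. For a vector field $w$, $\|\omega^\top w-\operatorname{div}w\|_k\le C_k(\|w\|_k+\|\nabla w\|_k)$.
- **Matrix Chernoff** [26, Theorem 1.1]. Let $Y_i$ be independent positive semidefinite $D\times D$ matrices with $\|Y_i\|_{\rm op}\le a$. Then $\mathbb P(\|\sum Y_i\|_{\rm op}\ge x)\le De^{-x/a}$ for $x\ge e^2\|\sum\mathbb EY_i\|_{\rm op}$.

We also use Minkowski's inequality in the form $\|(\sum_i\|F_i\|^2)^{1/2}\|_k^2\le\sum_i\|F_i\|_k^2$.

Let $\mathcal S_i(w)=\omega_i^\top w-\operatorname{div}_iw$. Let $\omega^a$ be $\omega$ with $\omega_i$ replaced by $a\omega_i+\sqrt{1-a^2}\,\omega'$, where $\omega'$ is an independent copy of $\omega_i$. For a locally Lipschitz scalar $F$ whose gradient has polynomial growth, define
$$\mathcal U_iF=\int_0^1\mathbb E'\big[(\nabla_iF)(\omega^a)\big]\,da .$$

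**Lemma A.1.** *We have $\mathcal S_i(\mathcal U_iF)=F-\mathbb E_iF$. For $2\le k\le\infty$,*
$$\|\mathcal U_iF\|_k\le\|\nabla F\|_k,\qquad\|\nabla\mathcal U_iF\|_k\le2\|\nabla F\|_k .$$

*Proof.* By approximation we may take $F$ smooth. Integration by parts in $\omega'$ gives $\frac d{da}\mathbb E'F(\omega^a)=\mathcal S_i(\mathbb E'[(\nabla_iF)(\omega^a)])$. Integrating over $a$ proves the identity. The first bound is Jensen's inequality, since $\omega^a$ has the law of $\omega$.

For the second, write $\mathbb E'[(\nabla_iF)(\omega^a)]=(1-a^2)^{-1/2}\mathbb E'[\omega'F(\omega^a)]$ and differentiate in $\omega$. The coordinates of $\omega'$ are orthonormal in $L^2$. By Bessel's inequality, the derivative has Frobenius norm at most $(1-a^2)^{-1/2}(\mathbb E'\|(\nabla F)(\omega^a)\|^2)^{1/2}$. Now use Jensen's inequality and $\int_0^1(1-a^2)^{-1/2}da\le2$. ∎

Let $U_i$ be the matrix with $U_iv=\mathcal U_i(v^\top z_i)$ for $v\in\mathbb R^p$. By Lemma A.1, $\|U_i\|_{\rm op}\le1$ and $\|\nabla_i(U_iv)\|_F\le2\|v\|$ for fixed $v$. Since $v^\top z_i=\mathcal S_i(U_iv)$, integration by parts gives $\mathbb E[G_iU_i]=\Sigma_0$. Set
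$$K_i=G_iU_i-\Sigma_0 .$$
These matrices are i.i.d. and centered, with $\|K_i\|_{\rm op}\le2$. For a Gaussian design, $G_i=U_i=I$ and $K_i=0$.

**Lemma A.2.** *Let $2\le k<\infty$, and let $f$ and $Z_i$ be locally Lipschitz with gradients of polynomial growth.*

(a) *For $\mathbb R^p$-valued $f$, $\ \|z_i^\top(f-\mathbb E_if)-\operatorname{Tr}(\nabla_if\,U_i)\|_k\le C\|\nabla_if\|_k$.*

(b) *If $\mathbb E_iZ_i=0$ for each $i$, then $\|\sum_iZ_i\|_k^2\le C\sum_i\|\nabla Z_i\|_k^2$.*

(c) *For a deterministic matrix $P$ of suitable size, each of $\|Pz_i\|_k$, $\|z_i^\top Pz_i-\operatorname{Tr}(P\Sigma_0)\|_k$ and $\|\operatorname{Tr}(PK_i)\|_k$ is at most $C\|P\|_F$.*

*Proof.* (a) Let $v=f-\mathbb E_if$. By the product rule, the variable to be bounded is $\mathcal S_i(U_iv)$. Also $\|U_iv\|\le\|v\|$ and $\|\nabla_i(U_iv)\|_F\le\|\nabla_if\|_F+2\|v\|$. Apply the Meyer and Poincaré inequalities in the variable $\omega_i$.

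(b) By Lemma A.1, $\sum_iZ_i=\omega^\top w-\operatorname{div}w$ for $w=(\mathcal U_iZ_i)_{i\le n}$. Apply the inequalities of Meyer and Minkowski, then the bounds of Lemma A.1.

(c) The first bound is the Poincaré inequality. The second follows from the Poincaré inequality and the first. The third follows from the second and from (a) with $f=Pz_i$. ∎

### A.2 Localization

Until the end of Appendix B.1, every statement except Lemma A.5 applies to either run. For the second run, $\alpha_{t,n}=0$ and $\Omega$ stands for $\check\Omega$. In both cases
$$\alpha_{t,i}\le\bar\eta/n,\qquad\sum_{s<t}\pi_{t,s}\alpha_{s,i}\le\tau/n .\tag{4}$$

We may assume $\|Q^\top b^*\|\le R$, since otherwise $\Omega$ is empty. Let $\Pi$ be the Euclidean projection onto the closed convex set $\{b:\|Q^\top(b-b^*)\|\le2R\}$. It is $1$-Lipschitz and semialgebraic, so it has a Jacobian, equal to $I$ in the interior of this set.

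Until the end of Appendix B.3, **we replace $\phi_t$ by $\Pi\circ\phi_t$**. On $\Omega$ this changes neither the iterates nor the Jacobians. The new maps are $\ell_t$-Lipschitz, and now
$$\|Q^\top h^t\|\le2R\quad\text{everywhere.}$$

If $\theta<2$, put $\bar\theta=1+\theta/2$ and $\nu=2-\bar\theta$. Otherwise put $\bar\theta=\theta+1$ and $\nu=1$. In both cases $(1-x)^2+\nu x\le\Lambda$ on $[0,\bar\theta]$. Hence, for $0\preceq H\preceq\bar\theta I$ and vectors or matrices $V,\Gamma$,
$$\|(I-H)V\|_F^2+\nu\langle V,HV\rangle\le\Lambda\|V\|_F^2,\tag{5}$$
$$\|(I-H)V+\Gamma\|_F^2+\tfrac\nu2\langle V,HV\rangle\le\Lambda\|V\|_F^2+2\langle V,\Gamma\rangle+C\|\Gamma\|_F^2 .\tag{6}$$
To obtain (6), expand the square, use (5), and bound $2|\langle HV,\Gamma\rangle|\le\frac\nu2\langle V,HV\rangle+\frac{2\bar\theta}\nu\|\Gamma\|_F^2$.

The function $\max_{t<T}\|\operatorname{diag}(\alpha_{t,\cdot})^{1/2}X\|_{\rm op}$ is $\sqrt{\bar\eta\kappa/n}$-Lipschitz in $\omega$. Compose it with a piecewise linear function equal to $1$ below $\sqrt\theta$ and to $0$ above $\sqrt{\bar\theta}$. This gives a cutoff $\chi(\omega)\in[0,1]$ with $\chi=1$ on $\Omega_0$ and $\|\nabla\chi\|\le C/\sqrt n$. On $\{\chi>0\}$, for $s<t\le T$,
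$$0\preceq H_s\preceq\bar\theta I,\qquad\alpha_{s,i}\|x_i\|^2\le\bar\theta,\qquad\|J_{t,s}\|_{\rm op}\le\pi_{t,s}.\tag{7}$$

### A.3 Derivative formulae and bounds

The iterates are locally Lipschitz in $\omega$. As in [1], the chain rule gives $\nabla_ib^t=M_{t,i}QG_i$ almost everywhere, where $M_{1,i}=0$ and
$$M_{t+1,i}=\tilde D_t\big[(I-H_t)M_{t,i}+c_{t,i}I-d_{t,i}x_i(h^t)^\top\big].\tag{8}$$
Therefore
$$M_{t,i}=A_{t,i}-B_{t,i},\qquad B_{t,i}=\sum_{s<t}d_{s,i}J_{t,s}x_i(h^s)^\top .$$
The function $f_t=\chi Q^\top h^t$ is Lipschitz and bounded by $2R$, and
$$\nabla_if_t=\chi Q^\top M_{t,i}QG_i+Q^\top h^t(\nabla_i\chi)^\top .\tag{9}$$

The estimates omit the matrices $B_{t,i}$. We bound them in the nuclear norm $\|\cdot\|_*$.

**Lemma A.3.** *On $\{\chi>0\}$, $\ \sum_i\|B_{t,i}Q\|_*^2\le CR^2\tau$.*

*Proof.* Fix $t$. Put $Y_t=I$, $\pi_{t,t}=1$, and $Y_s=J_{t,s}(I-H_s)$ for $s<t$. Then $J_{t,s}=Y_{s+1}\tilde D_s$. By (5) with $V=J_{t,s}^\top$,
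$$\|Y_s\|_F^2+\nu\sum_id_{s,i}\|J_{t,s}x_i\|^2\le\Lambda\|J_{t,s}\|_F^2\le q_s\|Y_{s+1}\|_F^2 .$$
Divide by $\pi_{t,s}=q_s\pi_{t,s+1}$ and sum over $s$. The norms of the $Y_s$ telescope, which leaves
$$\sum_i\sum_{s<t}\pi_{t,s}^{-1}d_{s,i}\|J_{t,s}x_i\|^2\le p/\nu .$$
By the Cauchy–Schwarz inequality and (4),
$$\|B_{t,i}Q\|_*^2\le4R^2\Big(\sum_{s<t}d_{s,i}\|J_{t,s}x_i\|\Big)^2\le\frac{4R^2\tau}n\sum_{s<t}\pi_{t,s}^{-1}d_{s,i}\|J_{t,s}x_i\|^2 .$$
Sum over $i$ and use $p\le\gamma n$. ∎

**Lemma A.4.** *For every design, $\sum_i\|\chi M_{t,i}Q\|_k^2\le CR^2\tau^2$. If the design is Gaussian and $\tau\le n$, then*
$$\sum_i\|\chi M_{t,i}Q\|_k^2\le CR^2\tau .$$

*Proof.* By (4) and (7), $\chi\|M_{t,i}Q\|_F\le\frac\tau n(\delta\sqrt{\kappa p}+2R\|x_i\|)$. Lemma A.2(c) gives $\|x_i\|_k\le C\sqrt n$. This proves the first claim.

Now let the design be Gaussian. Fix $i$ and work on $\{\chi>0\}$. Put
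$$V_t=M_{t,i}Q,\qquad \Gamma_t=c_{t,i}Q-d_{t,i}x_i(h^t)^\top Q,\qquad v_t=x_i^\top h^t-\operatorname{Tr}(\Sigma M_{t,i}).$$
By (8), $V_{t+1}=\tilde D_t[(I-H_t)V_t+\Gamma_t]$. We bound the terms on the right of (6). First, by (4), (7) and $R\ge1$,
$$\|\Gamma_t\|_F^2\le2\alpha_{t,i}^2\big(\delta^2\kappa p+4R^2\|x_i\|^2\big)\le C\alpha_{t,i}R^2 .$$
Next,
$$2\langle V_t,\Gamma_t\rangle=2c_{t,i}\operatorname{Tr}(\Sigma M_{t,i})-2d_{t,i}\langle V_t^\top x_i,Q^\top h^t\rangle .$$
Since $d_{t,i}x_ix_i^\top\preceq H_t$, the second term is at most $\frac\nu2\langle V_t,H_tV_t\rangle+C\alpha_{t,i}R^2$. For the first, we use that $\rho$ is convex, nonnegative and $\delta$-Lipschitz:
$$\psi(u^t_i)\operatorname{Tr}(\Sigma M_{t,i})\le\rho\big(u_i^t+\operatorname{Tr}(\Sigma M_{t,i})\big)=\rho(\varepsilon_i-v_t)\le\rho(\varepsilon_i)+\delta|v_t| .$$
So (6) gives
$$\|V_{t+1}\|_F^2\le q_t\Big[\|V_t\|_F^2+C\alpha_{t,i}\big(R^2+\rho(\varepsilon_i)+|v_t|\big)\Big].$$
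Iterating from $V_1=0$, we get
$$\chi^2\|V_t\|_F^2\le C\sum_{s<t}\pi_{t,s}\alpha_{s,i}\big(R^2+\rho(\varepsilon_i)+\chi|v_s|\big).\tag{10}$$

Let $a=\max_{t\le T}\|\chi V_t\|_k$, which is finite by the first claim. By (9),
$$\chi v_s=z_i^\top\mathbb E_if_s+\big[z_i^\top(f_s-\mathbb E_if_s)-\operatorname{Tr}\nabla_if_s\big]+(\nabla_i\chi)^\top Q^\top h^s .$$
Parts (a) and (c) of Lemma A.2 give $\|\chi v_s\|_k\le C(R+a)$. Taking $L^{k/2}$ norms in (10) and using (4),
$$a^2\le C\frac\tau n\big(R^2+\rho(\varepsilon_i)+a\big).$$
Since $C\tau a/n\le a^2/2+C^2\tau^2/(2n^2)$ and $\tau\le n$, it follows that $a^2\le C(R^2+\rho(\varepsilon_i))\tau/n$. Sum over $i$ and use $R\ge R_0$. ∎

The same convexity argument compares the two runs.

**Lemma A.5.** *We have $\|\mathbf 1_{\Omega_0}(b^t-\check b^t)\|_k\le CR\sqrt{\tau/n}$.*

*Proof.* Work on $\Omega_0$ and let $v^t=b^t-\check b^t$. The difference quotients of $\psi$ lie in $[0,1]$. So the arguments of $\phi_t$ in the two runs differ by $(I-\bar H)v^t+c_{t,n}x_n$, for some $0\preceq\bar H\preceq\theta I$. Moreover,
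$$c_{t,n}x_n^\top v^t=\alpha_{t,n}\psi(u_n^t)(\check u_n^t-u_n^t)\le\alpha_{t,n}\rho(\check u^t_n),\qquad\|c_{t,n}x_n\|^2\le\alpha_{t,n}\theta\delta^2 .$$
By (6) and induction,
$$\|v^t\|^2\le C\sum_{s<t}\pi_{t,s}\alpha_{s,n}\big(1+\rho(\varepsilon_n)+|z_n^\top Q^\top\check h^s|\big).$$
The vector $Q^\top\check h^s$ is independent of $z_n$ and has norm at most $2R$. Take $L^{k/2}$ norms and use Lemma A.2(c) and (4). ∎

### A.4 The non-Gaussian remainder

Fix $t$, write $J_s=J_{t,s}$, and define $\zeta\in\mathbb R^n$ by
$$\zeta_i=\operatorname{Tr}(Q^\top A_{t,i}QK_i)=\sum_{s<t}c_{s,i}\operatorname{Tr}(Q^\top J_sQK_i).$$
This is the error made by using $\Sigma$ in place of the Stein kernel of row $i$. On $\Omega$, (4) and (7) give only $|\zeta_i|\le C\tau$. The next lemma shows that $\zeta_i$ is small on average, because a single matrix cannot be correlated with many of the $K_i$.

**Lemma A.6.** *In each case of Theorem 3.9, $\|\mathbf 1_\Omega\zeta\|_k\le C\sqrt n\,\beta_n$.*

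*Proof.* Let $\Xi=\sup_{\|P\|_F\le1}\sum_i[\operatorname{Tr}(PK_i)]^2$. This is the operator norm of a sum of $n$ independent rank-one matrices of size $p^2$. Each has norm $\|K_i\|_F^2\le4p$. By Lemma A.2(c), the expected sum has norm at most $Cn$. The matrix Chernoff inequality gives
$$\|\Xi\|_k\le Cn\log n .\tag{11}$$
From now on we work on $\Omega$.

*Case (i).* We use the Cauchy–Schwarz inequality, then $\alpha_{s,i}\le\eta_s/m$ and $\|J_s\|_F^2\le p\,\pi_{t,s}^2$:
$$\|\zeta\|^2\le\frac{\delta^2\tau}n\sum_{s<t}\pi_{t,s}^{-1}\sum_i\alpha_{s,i}[\operatorname{Tr}(Q^\top J_sQK_i)]^2\le\frac{C\tau\,\Xi}m\sum_{s<t}\pi_{t,s}\eta_s .$$
Summing (4) over $i$ for the first run shows that the last sum is at most $\tau$. Conclude with (11).

*Cases (ii) and (iii).* Here $\pi_{t,s}=1$ and $\|J_s\|_{\rm op}\le1$. Put $J_0=0$ and
$$\mathcal V=\sup_{0\le s_0<s_1<\dots<t}\ \sum_j\|J_{s_{j+1}}-J_{s_j}\|_F^2 .$$
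With $s(l)=2^l\lfloor s/2^l\rfloor$, we have $J_s=\sum_{l=0}^{\lfloor\log_2T\rfloor}(J_{s(l)}-J_{s(l+1)})$. At a fixed level $l$, the nonzero terms are among the increments $P_j=J_{(2j+1)2^l}-J_{2j\cdot2^l}$. These belong to disjoint intervals, so $\sum_j\|P_j\|_F^2\le\mathcal V$.

The contribution of level $l$ to $\zeta_i$ is $\sum_ja_{ij}\operatorname{Tr}(Q^\top P_jQK_i)$, for coefficients with $\sum_j|a_{ij}|\le\sum_{s<t}|c_{s,i}|\le\delta\tau/n$. By the Cauchy–Schwarz inequality, the sum over $i$ of its squares is at most $(\delta\tau/n)^2\kappa^2\,\Xi\,\mathcal V$. Adding the levels,
$$\|\zeta\|\le C\log(eT)\,\frac\tau n\sqrt{\Xi\,\mathcal V}.\tag{12}$$
It remains to bound $\mathcal V$. An increment starting at $J_0$ contributes at most $p$, so we consider indices $s\ge1$.

In case (ii), each factor $P$ of the form $I-H_s$ or $\tilde D_s$ is symmetric with spectrum in $[1-\bar\theta,1]$, where $\bar\theta<2$. On this interval $(1-x)^2\le C(1-x^2)$. So for every matrix $Y$,
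$$\|Y-YP\|_F^2\le C(\|Y\|_F^2-\|YP\|_F^2).\tag{13}$$
Apply this to the two factors in $J_{s-1}=J_s(I-H_s)\tilde D_{s-1}$ and telescope. We obtain $\sum_s\|J_s-J_{s-1}\|_F^2\le Cp$. Every increment has norm at most $2\sqrt p$, so
$$\mathcal V\le p+2\sqrt p\sum_{s\ge2}\|J_s-J_{s-1}\|_F\le Cp\sqrt T .$$

In case (iii), let $1\le s<s'<t$. The product $\bar D=\tilde D_{s'-1}\cdots\tilde D_s$ is diagonal with entries in $[0,1]$. Let
$$E=(I-H_{s'})\tilde D_{s'-1}\cdots(I-H_{s+1})\tilde D_s-\bar D,$$
so that $J_s=J_{s'}(\bar D+E)$ and $\|E\|_{\rm op}\le2$. Removing the factors $I-H_j$ one at a time gives $\|E\|_*\le L:=\sum_{s<j\le s'}\operatorname{Tr}H_j$. Hence
$$\|J_{s'}E\|_F^2\le2L,\qquad\|J_s\|_F^2-\|J_{s'}\bar D\|_F^2=\langle J_{s'}E,\,J_s+J_{s'}\bar D\rangle\le2L .$$
Inequality (13) holds for $P=\bar D$ with constant $1$. Therefore
$$\|J_{s'}-J_s\|_F^2\le2(\|J_{s'}\|_F^2-\|J_s\|_F^2)+8L .$$
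Summing over consecutive intervals and using (4) gives $\mathcal V\le3p+8\tau\|X\|_F^2/n$. Thus $\|\mathbf 1_\Omega\mathcal V\|_k\le Cp\tau$.

In both cases, insert the bound on $\mathcal V$ and (11) into (12), and use the Cauchy–Schwarz inequality. ∎

## B Proof of main results

### B.1 From derivative bounds to risk bounds

Fix $t$. For the first run, let $\hat u_i=u_i^t+\operatorname{Tr}(\Sigma A_{t,i})$. For the second run, let $\hat u_i=u_i^t+x_n^\top A_{t,i}x_n$.

**Proposition B.1.** *Let $R\sqrt{\tau/n}\le\Delta\le R$ and $0\le\Delta'\le R$ satisfy*
$$\sum_i\|\chi M_{t,i}Q\|_{2k}^2\le Cn\Delta^2,\qquad\|\mathbf 1_\Omega\zeta\|_{2k}\le C\sqrt n\,\Delta' .$$
*Then*
$$\Big\|\mathbf 1_\Omega\Big(\frac{\|\hat u\|^2}n-\sigma^2-\|\Sigma^{1/2}h^t\|^2+\frac{2\varepsilon^\top\zeta}n\Big)\Big\|_k\le C\big[(R+\sigma)\Delta+R\Delta'\big].$$

*Proof.* Write $f=f_t$, $\bar f_i=\mathbb E_if$ and $\bar u_i=\varepsilon_i-z_i^\top\bar f_i$. The vector $\bar f_i$ is independent of $z_i$ and has norm at most $2R$. By (9) and $\tau\ge1$,
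$$\sum_i\|\nabla_if\|_{2k}^2\le Cn\Delta^2 .\tag{14}$$

*Step 1: the corrected residuals are close to $\bar u$.* Substitute $M_{t,i}=A_{t,i}-B_{t,i}$ and $G_iU_i=\Sigma_0+K_i$ into $\operatorname{Tr}(\nabla_if\,U_i)$, using (9). This gives the identity
$$\chi\big(\operatorname{Tr}(\Sigma A_{t,i})-x_i^\top h^t\big)=-z_i^\top\bar f_i+e_i-\chi\zeta_i,$$
where
$$e_i=\big[\operatorname{Tr}(\nabla_if\,U_i)-z_i^\top(f-\bar f_i)\big]+\chi\operatorname{Tr}(Q^\top B_{t,i}QG_iU_i)-(\nabla_i\chi)^\top U_iQ^\top h^t .$$
Bound the first term by Lemma A.2(a) and (14), the second by Lemma A.3, and the third by $\|\nabla\chi\|\le C/\sqrt n$. We obtain $\|e\|_{2k}\le C\sqrt n\,\Delta$.

For the second run, add to $e_i$ the term $e_i'=\chi\,(x_n^\top A_{t,i}x_n-\operatorname{Tr}(\Sigma A_{t,i}))$. In this run, $\chi$ and $A_{t,i}$ do not depend on $\omega_n$. By Lemma A.2(c) and Minkowski's inequality in $\omega_n$,
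$$\big(\mathbb E_n\|e'\|^{2k}\big)^{1/k}\le C\chi^2\sum_i\|A_{t,i}Q\|_F^2\le C\chi^2\sum_i\big(\|M_{t,i}Q\|_F^2+\|B_{t,i}Q\|_*^2\big).$$
So the bound $\|e\|_{2k}\le C\sqrt n\,\Delta$ is preserved.

In both runs we now have $\hat u=\bar u+e-\zeta$ on $\Omega$. Therefore
$$\|\hat u\|^2-\|\bar u\|^2+2\varepsilon^\top\zeta=2\bar u^\top e-2(\bar u-\varepsilon)^\top\zeta+\|e-\zeta\|^2 .$$
Lemma A.2(c) gives $\|\bar u-\varepsilon\|_{2k}\le C\sqrt nR$. On $\Omega$, the right side thus has $L^k$ norm at most $Cn[(R+\sigma)\Delta+R\Delta']$.

*Step 2: $\|\bar u\|^2/n$ is close to the risk.* Let $Z_i=\bar u_i^2-\varepsilon_i^2-\bar f_i^\top\Sigma_0\bar f_i$, so that $\mathbb E_iZ_i=0$. Its derivatives are
$$\nabla_iZ_i=-2\bar u_iG_i^\top\bar f_i,\qquad\nabla_jZ_i=-2(\nabla_j\bar f_i)^\top(\bar u_iz_i+\Sigma_0\bar f_i)\quad(j\ne i).$$
Integrate first over $\omega_i$, using the Cauchy–Schwarz inequality and Lemma A.2(c). Then apply Jensen's inequality and (14). This gives
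$$\|\nabla Z_i\|_k\le C(|\varepsilon_i|+R)(R+\|\nabla f\|_k)\le C(|\varepsilon_i|+R)\sqrt n\,\Delta .$$
By Lemma A.2(b), $\|\frac1n\sum_iZ_i\|_k\le C(R+\sigma)\Delta$.

Finally, the Poincaré inequality in $\omega_i$ and (14) give
$$\frac1n\sum_i\big\|\bar f_i^\top\Sigma_0\bar f_i-f^\top\Sigma_0f\big\|_k\le\frac{CR}n\sum_i\|\nabla_if\|_k\le CR\Delta .$$
On $\Omega$ we have $f^\top\Sigma_0f=\|\Sigma^{1/2}h^t\|^2$. Combining the two steps proves the proposition. ∎

### B.2 Proof of Theorems 3.6 and 3.7

For a Gaussian design, $\zeta=0$. By Lemma A.4, Proposition B.1 applies with $\Delta=R\sqrt{\tau/n}$ and $\Delta'=0$. For the first run this is Theorem 3.6.

For the second run it bounds $\check r_t-\sigma^2-\|\Sigma^{1/2}\check h^t\|^2$. On $\check\Omega$,
$$\big|\|\Sigma^{1/2}\check h^t\|^2-\|\Sigma^{1/2}h^t\|^2\big|\le2R\sqrt\kappa\,\|b^t-\check b^t\| .\tag{15}$$
Lemma A.5 now gives Theorem 3.7. ∎

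### B.3 Proof of Theorem 3.9 and Remark 3.10

By Lemmas A.4 and A.6, Proposition B.1 applies to both runs with $\Delta=R\tau/\sqrt n$ and $\Delta'=\beta_n$. Thus
$$\big\|\mathbf 1_\Omega\big(\hat r_t-r_t+2\varepsilon^\top\zeta/n\big)\big\|_k\le CR(R+\sigma)\frac\tau{\sqrt n}+CR\beta_n .\tag{16}$$
By (15) and Lemma A.5, the same bound holds for $\check r_t$ on $\check\Omega$, with the vector $\zeta$ of the second run. The moment bound follows from $|\varepsilon^\top\zeta|/n\le\sigma\|\zeta\|/\sqrt n$, Lemma A.6 and $\tau/\sqrt n\le\beta_n$.

Now let the noise be i.i.d. with a finite mean. Then
$$\frac{\sigma^2}n\le\frac{\max_i|\varepsilon_i|}n\cdot\frac1n\sum_i|\varepsilon_i|\to0$$
in probability, so the right side of (16) tends to $0$. For any $a>0$, on $\Omega$,
$$\frac{|\varepsilon^\top\zeta|}n\le\frac{a\|\zeta\|}{\sqrt n}+\frac{C\tau}n\sum_i|\varepsilon_i|\mathbf 1\{|\varepsilon_i|>a\}.$$
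Let $n\to\infty$ and then $a\to\infty$. This proves the last claim of the theorem.

For Remark 3.10, Step 1 of Proposition B.1 gives $\frac1n\sum_i|\varphi(\hat u_i)-\varphi(\bar u_i)|\le\|e-\zeta\|/\sqrt n$ on $\Omega$. In Step 2, take $Z_i=\varphi(\bar u_i)-\mathbb E_i\varphi(\bar u_i)$, for which $\|\nabla Z_i\|_k\le C(R+\|\nabla f\|_k)$. The map $v\mapsto\mathbb E\varphi(\varepsilon_i-z_i^\top v)$ is $1$-Lipschitz, which removes the factor $R$ from the last display of Step 2 and from (15). The total error is at most $C(\Delta+\Delta')$. ∎

### B.4 Proof of Lemma 3.5 and Corollary 3.8

We return to the original maps $\phi_t$.

(a) Here $\pi_{t,s}\le1$, and the first two claims follow from (3). For independent batches, the variables $n\alpha_{s,i}/\bar\eta\in[0,1]$ are independent over $s$, with means $\eta_s/\bar\eta$. By the Chernoff bound, their sum exceeds twice its mean plus $2\log n$ with probability at most $n^{-2}$. Take a union bound over $i$.

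(b) Let $\eta_0=n\eta/m\le\bar\eta$. Each observation is used once per epoch, with weight $\eta_0/n$. Each complete epoch contributes a factor $(1+\mu\eta)^{-n/m}\le(1+\mu\eta_0)^{-1}$ to $\pi_{t,s}$. So
$$\tau-1\le\eta_0\Big(2+\sum_{j\ge1}(1+\mu\eta_0)^{-j}\Big)\le2\bar\eta+1/\mu .$$

(c) This is immediate from (3).

(d) Convexity gives $c_{t,i}x_i^\top b^t=\alpha_{t,i}\psi(u_i^t)(y_i-u_i^t)\le\alpha_{t,i}\rho(y_i)$. On $\Omega_0$ we also have $\|\sum_ic_{t,i}x_i\|^2\le\theta\delta^2\sum_i\alpha_{t,i}$. Since $\phi_t(0)=0$,
$$\|b^{t+1}\|^2\le q_t\Big[\|b^t\|^2+\sum_i\alpha_{t,i}\big(2\rho(y_i)+\theta\delta^2\big)\Big].$$
By (4), both runs satisfy $\|b^t\|^2\le\tau(\theta\delta^2+\frac2n\sum_i\rho(y_i))$ for all $t\le T$. Now $\rho(y_i)\le\rho(\varepsilon_i)+\delta|x_i^\top b^*|$. By Chebyshev's inequality, $\frac1n\sum_i|x_i^\top b^*|\le2\delta$ with probability at least $1-1/n$. This proves (d).

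For Corollary 3.8, note that $R_0=O_P(1)$. Apply Theorems 3.6 and 3.7 with Markov's inequality. For the first bound, take $R$ from (d). For the second, take $R$ equal to $R_0$ plus a large constant. For the maximum over $t$, use $\|\max_{t\le T}|Z_t|\|_k\le T^{1/k}\max_t\|Z_t\|_k$ with $k\ge1/a$. ∎

### B.5 Proof of Theorem 4.1

The event $\mathcal E=\{\|X\|_{\rm op}\le3\sqrt n\}$ has probability tending to one for both Gaussian and Rademacher entries.

Let $\operatorname{tri}(x)=\operatorname{dist}(x,2n^{-2}\mathbb Z)$, and let $\operatorname{tri}'\in\{-1,1\}$ be its right derivative. In (a) and (b), every coordinate of $\phi_t$ is $\pm\operatorname{tri}$ or $0$. Hence $\|b^t\|\le n^{-3/2}$, and on $\mathcal E$,
$$\|u^t-\varepsilon\|\le3/n\quad\text{for all }t.\tag{17}$$

**(a)** Take $\varepsilon_i\in\{-2,2\}$ and $\phi_t(v)_j=\xi_{t,j}\operatorname{tri}(v_j)$. For now, let the $\xi_{t,j}$ be i.i.d. uniform signs independent of the data. Then $R_0=\sigma=2$ and $\tau=1+(T-1)/9$. With $\theta=1$ and $R=2$, we have $\mathcal E\subset\Omega$.

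The argument of $\phi_t$ depends only on the data and the earlier signs. So the diagonal entries of $\tilde D_1,\dots,\tilde D_{T-1}$ are i.i.d. uniform signs. Taking partial products is a bijection of the sign cube. It follows that
$$W=\frac1{9n}\sum_{s<T}\operatorname{Tr}(\tilde D_{T-1}\cdots\tilde D_s)$$
is $(9n)^{-1}$ times a sum of $n(T-1)$ i.i.d. uniform signs. Its standard deviation is $s_W=\frac19\sqrt{(T-1)/n}\le\frac19$. By the central limit theorem and Chebyshev's inequality, $\mathcal E\cap\{s_W/2\le|W|\le2\}$ has probability above $1/2$ for large $n$, uniformly in $2\le T\le n$.

On this event, (17) places every residual in the linear part of the Huber loss. So $H_t=0$, $\psi(u^t_i)=\varepsilon_i/2$ and $\operatorname{Tr}A_{T,i}=W\varepsilon_i/2$. Hence $\sqrt{\hat r_T}=2+W+O(n^{-3/2})$, while $2\le\sqrt{r_T}\le2+n^{-3}$. Therefore
$$|\hat r_T-r_T|\ge2\big|\sqrt{\hat r_T}-\sqrt{r_T}\big|\ge s_W-O(n^{-3/2})\ge\tfrac1{20}\sqrt{T/n}.$$
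By Fubini's theorem, some deterministic choice of the signs achieves the same probability.

**(b)** Take $\varepsilon_i\in\{-\frac12,\frac12\}$ and $\phi_t(v)=(\operatorname{tri}(v_1),0,\dots,0)$. Then $r_T\to1/4$.

On $\mathcal E$ and for large $n$, (17) gives $\frac13\le|u_i^t|\le\frac23$. So $\psi(u^t_i)=u_i^t$ and $H_t=7X^\top X/n$. Let $a=(H_t)_{11}-1$, which is at least $5$ with probability tending to one. Only the first diagonal entry of $\tilde D_t$ is nonzero, and it equals $\pm1$. Thus $|\operatorname{Tr}J_{T,s}|=a^{T-1-s}$. The term $s=1$ dominates, and for every $i$,
$$|\operatorname{Tr}A_{T,i}|\ge\frac7n\,a^{T-2}\Big(\frac13-\frac23\sum_{j\ge1}5^{-j}\Big)\ge\frac{5^{T-2}}n .$$
For $T\ge\log n$ this tends to infinity, and so does $\hat r_T$.

**(c)** Take $\varepsilon_i\in\{-2,2\}$. Let $\phi_1$ apply to each coordinate the map
$$x\mapsto\frac x2-\frac{\sin(18\pi nx)}{36\pi n}.$$
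This map is nondecreasing and $1$-Lipschitz, so it is the proximal map of a convex function. On the lattice $(9n)^{-1}\mathbb Z$ it equals $x/2$ and has derivative $0$.

The argument of $\phi_1$ is $X^\top\varepsilon/(18n)$, whose coordinates lie on this lattice. Hence $b^2=X^\top\varepsilon/(36n)$ and $A_{2,i}=0$. On $\mathcal E$,
$$\hat r_2=\frac{\|\varepsilon-Xb^2\|^2}n=4-72\|b^2\|^2+\frac{\|Xb^2\|^2}n\le4-63\|b^2\|^2 ,$$
while $r_2=4+\|b^2\|^2$. By the law of large numbers over the columns of $X$, $\|b^2\|^2\to1/324$ in probability. Since $64/324>1/6$, the claim follows. ∎
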